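\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\tend}{t_{\mathrm{end}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ut}{\widetilde{u}^{(m)}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ad}{\operatorname{ad}}

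\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Sharp error bounds for approximations of high-frequency waves\\ by finitely many harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Wave packets of wavelength $\eps$ in a semilinear Friedrichs system can be approximated, on time intervals of length $\cO(1/\eps)$, by keeping their harmonics up to an odd order $m$. Baumstark and Jahnke proved that the error is $\cO(\eps^2)$ for $m=1$ and, on a possibly shorter interval, $\cO(\eps^3)$ for $m=3$. We determine the order of convergence for every odd $m$ on the whole time interval. Under non-resonance conditions of the kind they use, the optimal order is $(m+3)/2$. It rises to $\lceil 2(m+2)/3\rceil$ for Sobolev envelopes if certain resonant waves have different group velocities, and to $m+1$ under a stronger non-resonance condition. For $m=3$ this proves the order four which they conjectured for the one-dimensional Klein--Gordon system, and it gives the same order in all dimensions. For the three-dimensional Maxwell--Lorentz system, Sobolev envelopes and all but finitely many wave numbers, the exact order is $\min\{m+1,\lceil 5(m+2)/6\rceil\}$. Thus the natural order $m+1$ holds for this system if and only if $m\le 9$. The proofs combine a normal form with an estimate for waves that travel at different velocities.
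\end{abstract}

\section{Introduction}

This paper is concerned with wave packets which solve a semilinear Friedrichs system
\begin{subequations}\label{PDE}
\begin{align}
\pt u+A(\partial)u+\frac1\eps Eu&=\eps T(u,u,u), && t\in\cI:=[0,\tend/\eps],\ x\in\R^d,\label{PDE.a}\\
u(0,x)&=p(x)\ee^{\ii\kappa\cdot x/\eps}+c.c.
\end{align}
\end{subequations}
Here $\eps>0$ is small, $\kappa\in\R^d\setminus\{0\}$, and $A(\partial)=\sum_{\ell=1}^dA_\ell\partial_\ell$ with real symmetric $n\times n$ matrices $A_\ell$. The matrix $E$ is real and skew-symmetric, and $T$ is a real trilinear map, extended trilinearly to $\C^n$. The standard examples are the Maxwell--Lorentz system of nonlinear optics and the Klein--Gordon system \cite[Examples 1 and 2]{CL}. Since $u$ oscillates on the scale $\eps$ and has to be followed for a time of order $1/\eps$, computations rely on reduced models.

Let $\cL(\omega,\beta)=-\omega I+A(\beta)-\ii E$. We fix an eigenvalue $\omega$ of the Hermitian matrix $A(\kappa)-\ii E$ and make the usual assumption on the envelope $p$ throughout.

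\begin{Assumption}[Polarization]\label{Ass.pol}
We have $p=p_0+\eps p_1$, where $p_0(x)\in\ker\cL(\omega,\kappa)$ for all $x$.
\end{Assumption}

For odd $m\geq1$ put $\cJ^{(m)}=\{\pm1,\pm3,\dots,\pm m\}$. The reduced model we study is
\begin{equation}\label{ansatz}
\ut(t,x)=\sum_{j\in\cJ^{(m)}}\ee^{\ii j(\kappa\cdot x-\omega t)/\eps}u_j(t,x),
\end{equation}
where the coefficient functions solve
\begin{subequations}\label{sys}
\begin{gather}
\pt u_j+\frac\ii\eps\cL(j\omega,j\kappa)u_j+A(\partial)u_j
=\eps\sum_{\substack{j_1,j_2,j_3\in\cJ^{(m)}\\ j_1+j_2+j_3=j}}T(u_{j_1},u_{j_2},u_{j_3}),\\
u_1(0)=p,\qquad u_{-1}(0)=\overline p,\qquad u_j(0)=0\quad\text{for }|j|\geq3 .
\end{gather}
\end{subequations}
These functions satisfy $u_{-j}=\overline{u_j}$ and do not oscillate in space. The case $m=1$ is the slowly varying envelope approximation. We ask for the size of
\[
\err_m(\eps)=\sup_{t\in\cI}\|u(t)-\ut(t)\|_{L^\infty}.
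\]

Colin and Lannes \cite{CL} proved $\err_1=\cO(\eps)$, and Baumstark and Jahnke \cite{BJ23} obtained the order two for $m=3$. The best bounds known to us are those of \cite[Theorems 4.3 and 5.7]{BJ}: order two for $m=1$, and order three for $m=3$ on an interval $[0,t_\star/\eps]$ with some $t_\star\le\tend$. For the one-dimensional Klein--Gordon system and $m=3$, the authors of \cite{BJ} observed the order four numerically and conjectured that it can be proved. They also found resonances in the Maxwell--Lorentz system and in the Klein--Gordon system with $d>1$, and argued that the order four should not be expected there \cite[Section 5.3]{BJ}.

The first neglected harmonic is formally of size $\eps^{m+1}$, so one would like to have $\err_m=\cO(\eps^{m+1})$ for all $m$. We prove this under a non-resonance condition, show that it is false in general, and determine what holds instead. All our bounds have the form
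\begin{equation}\label{main}
\err_m(\eps)\le C\eps^{\rho_\vartheta(m)},\qquad
\rho_\vartheta(m)=\min\big\{m+1,\ \lceil\vartheta(m+2)\rceil\big\},
\end{equation}
and they hold for every $\tend$ for which the solution of \eqref{sys} stays bounded in the Wiener algebra.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ll|c|ccccccc}
hypothesis & envelopes & $\vartheta$ & $m=1$&3&5&7&9&11&13\\ \hline
(A) non-resonance as in \cite{BJ} & Wiener & $1/2$ &2&3&4&5&6&7&8\\
(B) transversal resonances & Sobolev & $2/3$ &2&4&5&6&8&9&10\\
(C) strong non-resonance & Wiener & $1$ &2&4&6&8&10&12&14\\
Maxwell--Lorentz, $d=3$ & Sobolev & $5/6$ &2&4&6&8&10&11&13
\end{tabular}
\end{center}
The first three rows are Theorem~\ref{Thm.general}. The last row is Theorem~\ref{Thm.ML}, which excludes finitely many values of $|\kappa|$ for each $m$. \emph{In each row the exponent is optimal for every $m$.}

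For $m=1$ and $m=3$, the first row recovers the two theorems of \cite{BJ}, now with $t_\star=\tend$ and without their assumptions of a simple eigenvalue, smooth eigenvectors and a global spectral gap. Rows (B) and (C) settle the conjecture mentioned above (Corollary~\ref{Cor.KG}). For the Klein--Gordon system in any dimension, (B) follows from (A). The resonances found in \cite{BJ} therefore do not prevent the order four for Sobolev envelopes, neither for this system nor for the Maxwell--Lorentz system. The reason is that the resonant waves overlap only for a time $\cO(1)$. On the other hand, such resonances can limit the order to three if the constant may depend only on Wiener norms of the data (Proposition~\ref{Prop.sharp}).

Other approximations of \eqref{PDE} are based on nonlinear Schr\"odinger equations; see \cite{DJMR,JMR,CL,SU}. Expansions of arbitrary order are constructed in \cite{BJL} for nonlinearly polarized data, for which $p_1$ depends on $p_0$. The paper \cite{LMS} treats Schr\"odinger approximations for polarized and non-polarized data and allows quadratic terms. A modification of the case $m=1$ with error $\cO(\eps^2)$, together with a time integrator, is analyzed in \cite{JM}. In our setting $p_1$ is arbitrary and the higher harmonics vanish initially. Free waves are then excited on all branches of the dispersion relation, and their interactions decide the order.

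Our tools have well-known ancestors. We remove non-resonant terms by a normal form, as in \cite{Sh,SU}. Bounds which attach a power of the small parameter to each mode appear, for instance, in \cite{GHLW}. That packets with different group velocities interact weakly is used in \cite{PW,BF}, and it underlies the method of space-time resonances \cite{GMS}. Estimating a four-wave interaction by two bilinear $L^2$ bounds is also standard; see e.g.\ \cite{IT}. We use a version of this estimate which can be iterated without loss of derivatives and needs no spatial weights.

Section~\ref{Sec.setting} reduces the error to the size of the neglected harmonics, and Section~\ref{Sec.small} provides a general bound for these. Section~\ref{Sec.general} treats (A), (B), (C) and their optimality. Section~\ref{Sec.ML} is devoted to the Maxwell--Lorentz system.

\paragraph{Notation.}
We write $|\cdot|$ for the Euclidean norm, $\widehat f$ for the unitary Fourier transform, and $D=-\ii\nabla$. The spectrum of $f$ is the support of $\widehat f$. For a tuple $J=(j_1,\dots,j_r)$ we put $\#J=\sum_ij_i$ and $|J|_1=\sum_i|j_i|$. The norm of a tuple of functions is the sum of the norms of its entries. All estimates are meant for $0<\eps\le\eps_0$. In the upper bounds, $C$ and $\eps_0$ depend only on the system, on $\kappa$, $\omega$, $m$, $\tend$, on the constant $C_u$ below, and on the stated norms of $p_0,p_1$.

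\section{Analytical setting}\label{Sec.setting}

\paragraph{Function spaces.}
The Wiener algebra $W$ has the norm $\|f\|_W=\|\widehat f\|_{L^1}$. It does not detect spatial localization, so we also use the modulation space $M=M^{2,1}$. Fix $0\le\varphi\in C_c^\infty(\R^d)$ with $\sum_{\nu\in\Z^d}\varphi(\cdot-\nu)=1$, and set
\[
\Box_\nu=\varphi(D-\nu),\qquad \|f\|_M=\sum_{\nu\in\Z^d}\|\Box_\nu f\|_{L^2}.
\]
The letter $\cB$ stands for $W$ or $M$, and $\|f\|_{\cB^\sigma}=\|(1+|D|)^\sigma f\|_\cB$ for $\sigma\geq0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{embed}
H^s\hookrightarrow M^\sigma\hookrightarrow W^\sigma\hookrightarrow L^\infty\qquad\text{for }s>\sigma+d/2 .
\end{equation}
Both norms are monotone functions of $|\widehat f|$, so unitary Fourier multipliers are isometries. Translating $\widehat f$ changes $\|f\|_\cB$ at most by a fixed factor. Hence Minkowski's inequality gives
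\begin{equation}\label{tame}
|\widehat f|\le|\widehat f_1|*\dots*|\widehat f_r|
\quad\Longrightarrow\quad
\|f\|_{\cB^\sigma}\le C\sum_{i=1}^r\|f_i\|_{\cB^\sigma}\prod_{i'\ne i}\|f_{i'}\|_W .
\end{equation}

For lower bounds we have to extract a single harmonic from a sum. If $f=\sum_{i\text{ odd}}\ee^{\ii i\kappa\cdot x/\eps}f_i$, then
\begin{equation}\label{extract}
\|f_j\|_{L^\infty}\le C\|f\|_{L^\infty}+C_\sigma\eps^\sigma\sum_i\|f_i\|_{W^\sigma}.
\end{equation}
To see this, apply $\eta(\eps D)$ to $\ee^{-\ii j\kappa\cdot x/\eps}f$, where $\eta\in C_c^\infty(\{|\theta|<|\kappa|\})$ equals one near $0$. This operator is bounded on $L^\infty$ uniformly in $\eps$, and the result differs from $f_j$ only through the parts of the $\widehat f_i$ with $|k|\geq c/\eps$.

\paragraph{The extended system.}
From now on $m$ is fixed, and we assume the following.

\begin{Assumption}\label{Ass.exist}
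For all small $\eps$, the system \eqref{sys} has a mild solution on $\cI$ with $\sum_{j\in\cJ^{(m)}}\|u_j(t)\|_W\le C_u$, where $C_u$ does not depend on $t$ or $\eps$.
\end{Assumption}

For $p_0,p_1\in W$ this holds with some $\tend>0$ by the contraction principle; cf.\ \cite[Lemma 2.2]{BJ}. We now let \eqref{sys} define $u_j$ also for $m<|j|\le3m$, keeping the restriction $j_1,j_2,j_3\in\cJ^{(m)}$. The new functions do not act back on the old ones. With
\[
\cL_j(\theta)=\cL(j\omega,j\kappa+\theta)=\cL_j(0)+A(\theta),
\]
the tuple $U=(u_j)_{j\in\cJ^{(3m)}}$ solves a system of the form
\begin{equation}\label{ext}
\pt U+\frac\ii\eps LU=\eps\cN(U,U,U),\qquad (LU)_j=\cL_j(\eps D)u_j .
\end{equation}
By Duhamel's formula, $U$ is uniformly bounded in $W$. Then \eqref{tame} and Gronwall's lemma show that
\begin{equation}\label{reg}
p_0,p_1\in\cB^\sigma\quad\Longrightarrow\quad\sup_{t\in\cI}\|U(t)\|_{\cB^\sigma}\le C .
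\end{equation}

\begin{Lemma}\label{Lem.stab}
Let $\rho>0$ and $t_1\in\cI$, and suppose that $\|u_j(t)\|_W\le C\eps^\rho$ for $|j|>m$ and $t\le t_1$. Then \eqref{PDE} has a mild solution $u\in C([0,t_1],W)$, and $\|u(t)-\ut(t)\|_W\le C\eps^\rho$ for $t\le t_1$. If moreover $p_0,p_1$ are Schwartz functions and $t_1\le1$, then
\begin{equation}\label{reverse}
\|u_{m+2}(t)\|_{L^\infty}\le C\|u(t)-\ut(t)\|_{L^\infty}+C\eps^{\rho+1}\qquad\text{for }t\le t_1 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $h=\sum_{m<|j|\le3m}\ee^{\ii j(\kappa\cdot x-\omega t)/\eps}u_j$, so that $\|h\|_W\le C\eps^\rho$. The operator $\pt+A(\partial)+E/\eps$ maps $\ut+h$ to $\eps T(\ut,\ut,\ut)$, and $\ut+h$ has the same initial value as $u$. As long as $\|u-\ut\|_W\le1$, it follows that
\[
\|(u-\ut-h)(t)\|_W\le C\eps\int_0^t\|(u-\ut)(s)\|_W\dd s .
\]
Gronwall's lemma and continuation prove the first assertion. For $t\le1$ the right-hand side is then $\cO(\eps^{\rho+1})$, and \eqref{reverse} follows from \eqref{extract} for $f=h$ and from \eqref{reg}.
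\end{proof}

\paragraph{Modes and resonances.}
For positive $j\in\cJ^{(3m)}$ and $\theta$ near $0$, we fix a decomposition
\begin{equation}\label{decomp}
\cL_j(\theta)=\sum_\ell\lambda_{j\ell}(\theta)P_{j\ell}(\theta).
\end{equation}
The $\lambda_{j\ell}$ are continuous and real, and the $P_{j\ell}$ are nonzero, Borel measurable orthogonal projectors with sum $I$. Such a decomposition always exists: order the eigenvalues and choose a measurable orthonormal eigenbasis. For negative indices we take $\lambda_{-j,\ell}(\theta)=-\lambda_{j\ell}(-\theta)$ and $P_{-j,\ell}(\theta)=\overline{P_{j\ell}(-\theta)}$.

A pair $\mu=(j,\ell)$ is a \emph{mode} with \emph{index} $j$. Its \emph{frequency} $\omega_\mu=\lambda_\mu(0)+j\omega$ is an eigenvalue of $A(j\kappa)-\ii E$. The mode is \emph{principal} if $|j|=1$ and $\lambda_\mu(0)=0$. An \emph{interaction} is a tuple $\bmu=(\mu_0;\mu_1,\dots,\mu_r)$ of modes with odd $r\geq3$ whose indices satisfy $j_0=j_1+\dots+j_r$. We call $\mu_0$ its output and $\mu_1,\dots,\mu_r$ its inputs, and we set
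\[
\Lambda_\bmu(\Theta)=\lambda_{\mu_0}(\#\Theta)-\sum_{i=1}^r\lambda_{\mu_i}(\theta_i),\qquad\Theta=(\theta_1,\dots,\theta_r).
\]
The interaction is a \emph{resonance} if $\Lambda_\bmu(0)=0$, that is, if $\omega_{\mu_0}=\omega_{\mu_1}+\dots+\omega_{\mu_r}$.

The next assumption is made whenever $\cB=M$, and only then.

\begin{Assumption}\label{Ass.smooth}
The functions $\lambda_{j\ell}$ and $P_{j\ell}$ in \eqref{decomp} are smooth near $\theta=0$.
\end{Assumption}

It holds, with the distinct eigenvalues and their spectral projectors, if the multiplicities are locally constant. This is the decomposition we use in all examples. Under Assumption~\ref{Ass.smooth}, a mode has the group velocity $c_\mu=\nabla\lambda_\mu(0)$. We call an interaction \emph{transversal} if no $r$ of the $r+1$ vectors $c_{\mu_0},\dots,c_{\mu_r}$ coincide. Equivalently, $\{0,\dots,r\}$ contains two disjoint pairs $\{a,b\}$ with $c_{\mu_a}\ne c_{\mu_b}$.

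Some modes are excited less than their index suggests. Let $\cV\subset\C^n$ be the smallest subspace which contains $\ker\cL(\omega,\kappa)$, is invariant under complex conjugation and all $P_\mu(0)$, and satisfies $T(\cV,\cV,\cV)\subset\cV$. A mode with $|j|=1$ is \emph{weak} if it is not principal. A mode with $|j|\geq3$ is \emph{weak} if Assumption~\ref{Ass.smooth} holds and $P_\mu(0)\cV=\{0\}$. The second kind is needed only in Section~\ref{Sec.ML}.

\section{Why the higher harmonics stay small}\label{Sec.small}

In this section $\rho\geq2$ is an integer, $p_0,p_1\in\cB^\rho$, and $R$ is the odd number in $\{\rho+1,\rho+2\}$. We consider only the finitely many interactions with $r\le R$, and sums over $r$ run over odd integers. The symbol $\cO$ refers to the norm of $\cB$, uniformly on $\cI$.

Choose $\delta>0$ so small that \eqref{decomp} holds for $|\theta|\le3\delta$ (smoothly if $\cB=M$) and that
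\begin{equation}\label{delta}
|\Lambda_\bmu(\Theta)|\geq\tfrac12|\Lambda_\bmu(0)|,\qquad
|\lambda_\mu(\theta)|\geq\tfrac12|\lambda_\mu(0)|,\qquad
|\nabla\lambda_\mu(\theta)-\nabla\lambda_{\mu'}(\theta')|\geq\tfrac12|c_\mu-c_{\mu'}|
\end{equation}
whenever $|\theta_i|,|\#\Theta|,|\theta|,|\theta'|\le2\delta$. The last inequality is required only if $\cB=M$. Let $\chi\in C_c^\infty(\{|\theta|<\delta\})$ be equal to one near $0$, and put $\chi_\eps=\chi(\eps D)$ and $V=\chi_\eps U$.

\subsection{Removing the non-resonant interactions}

Let $\cQ_r$ be the class of $r$-linear operators on tuples $V^i=(v^i_j)_{j\in\cJ^{(3m)}}$ for which the $j$-th entry of $Q(V^1,\dots,V^r)$ has the Fourier transform
\[
(2\pi)^{-d(r-1)/2}\sum_{\#J=j}\ \int_{\#K=k}q_J(\eps K)\big[\widehat v^{\,1}_{j_1}(k_1),\dots,\widehat v^{\,r}_{j_r}(k_r)\big]\dd K .
\]
The symbols $q_J(\Theta)$ are $r$-linear maps on $\C^n$. They must be independent of $\eps$, bounded, measurable, and supported in $\{|\theta_1|,\dots,|\theta_r|,|\#\Theta|\le\delta\}$. If $\cB=M$, they must also be smooth. By \eqref{tame}, these operators are bounded on $\cB^\sigma$ uniformly in $\eps$. Inserting one of them into an argument of another gives an operator of the same kind. An example is $\cN_\chi=\chi_\eps\cN(\chi_\eps\,\cdot,\chi_\eps\,\cdot,\chi_\eps\,\cdot)\in\cQ_3$.

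We abbreviate $Q(V)=Q(V,\dots,V)$. For $\mu=(j,\ell)$, the operator $P_\mu$ applies $P_\mu(\eps D)$ to the $j$-th entry of a tuple and deletes the other entries. Every $Q\in\cQ_r$ is the sum of its components $Q^\bmu=P_{\mu_0}Q(P_{\mu_1}\cdot,\dots,P_{\mu_r}\cdot)\in\cQ_r$. If $\bmu$ is not a resonance, then by \eqref{delta} we may divide the symbol of $Q^\bmu$ by $\Lambda_\bmu$. We denote the result by $\Lambda_\bmu^{-1}Q^\bmu\in\cQ_r$.

\begin{Lemma}[Normal form]\label{Lem.nf}
There are $Q_r,\widetilde Q_r,G_r\in\cQ_r$ for $3\le r\le R$ such that, with $Q_1=\widetilde Q_1=I$, the functions
\[
Z=\sum_{r=1}^R\eps^{r-1}Q_r(V),\qquad z_\mu=P_\mu Z
\]
satisfy
\begin{align}
\pt z_\mu+\frac\ii\eps\lambda_\mu(\eps D)z_\mu
&=\sum_{\substack{\text{resonances }\bmu\\ \text{with }\mu_0=\mu}}\eps^{r-2}G_r^\bmu(z_{\mu_1},\dots,z_{\mu_r})+\cO(\eps^{\rho+1}),\label{nf}\\
U&=\sum_{r=1}^R\eps^{r-1}\widetilde Q_r(Z)+\cO(\eps^\rho).\label{inverse}
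\end{align}
For $r=3$ we have
\begin{equation}\label{cubic}
G_3^\bmu=\cN_\chi^\bmu\ \text{ if $\bmu$ is a resonance},\qquad
Q_3^\bmu=-\widetilde Q_3^\bmu=\ii\Lambda_\bmu^{-1}\cN_\chi^\bmu\ \text{ otherwise}.
\end{equation}
If $\mu$ has index $j$, then $z_\mu(0)=\cO(\eps^{|j|-1})$, and $z_\mu(0)=\cO(\eps^{|j|})$ if $\mu$ is weak.
\end{Lemma}

\begin{proof}
\textbf{Step 1.} By \eqref{reg}, both $U-V$ and $U-\chi_\eps V$ are $\cO(\eps^\rho)$. Hence
\[
\pt V+\tfrac\ii\eps LV=\eps\cN_\chi(V)+\cO(\eps^{\rho+1}).
\]
For an $r$-linear operator $Q$, let $Q\circ\cN_\chi$ be the sum of the $r$ operators obtained by inserting $\cN_\chi$ into one argument of $Q$. Define $Q\circ L$ in the same way, and put $\ad Q=\ii LQ-\ii\,Q\circ L$. The operation $\ad$ multiplies the symbol of $Q^\bmu$ by $\ii\Lambda_\bmu$. For any choice of the $Q_r$, the product rule gives
\begin{equation}\label{Zdot}
\pt Z+\frac\ii\eps LZ=\sum_{r=3}^R\eps^{r-2}\big(\ad Q_r+Q_{r-2}\circ\cN_\chi\big)(V)+\cO(\eps^{\rho+1}),
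\end{equation}
where we have used $R\geq\rho+1$. We define recursively, for $r=3,5,\dots,R$,
\[
F_r=Q_{r-2}\circ\cN_\chi-\sum_{\substack{3\le s<r\\ s\text{ odd}}}\ \sum_{r_1+\dots+r_s=r}G_s(Q_{r_1},\dots,Q_{r_s})\in\cQ_r,
\]
\[
G_r=\sum_{\bmu\text{ resonant}}F_r^\bmu,\qquad
Q_r=\sum_{\bmu\text{ not resonant}}\ii\Lambda_\bmu^{-1}F_r^\bmu .
\]
Then $\ad Q_r+F_r=G_r$. This says that the sum in \eqref{Zdot} consists exactly of the terms of degree at most $R$ in $V$ of $\sum_s\eps^{s-2}G_s(Z)$. The terms of higher degree are $\cO(\eps^R)$, and applying $P_\mu$ proves \eqref{nf}. Substituting $V=Z-\sum_{r\geq3}\eps^{r-1}Q_r(V)$ into itself finitely many times proves \eqref{inverse}, with $\widetilde Q_3=-Q_3$. Since $F_3=\cN_\chi$, we obtain \eqref{cubic}.

\textbf{Step 2.} We estimate the initial values for $j>0$; negative indices are treated in the same way. Only the entries $\pm1$ of $V(0)$ are nonzero. The $j$-th entry of $Q_r(V(0))$ therefore vanishes for $r<j$, which gives $z_\mu(0)=\cO(\eps^{j-1})$.

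Let $\mu$ be weak. If $j=1$, Assumption~\ref{Ass.pol} yields
\[
\lambda_\mu(\theta)P_\mu(\theta)\widehat p_0=P_\mu(\theta)\cL_1(\theta)\widehat p_0=P_\mu(\theta)A(\theta)\widehat p_0 .
\]
By \eqref{delta} we get $\|P_\mu(\eps D)\chi_\eps p_0\|_\cB\le C\eps\|p_0\|_{\cB^1}$, and hence $z_\mu(0)=\cO(\eps)$. If $j>R$, then $z_\mu(0)=0$. If $3\le j\le R$, then $z_\mu(0)=\eps^{j-1}P_\mu Q_j(V(0))+\cO(\eps^{j+1})$, and only $J=(1,\dots,1)$ contributes. By the recursion, all symbols map $\cV\times\dots\times\cV$ to $\cV$ at $\Theta=0$. Thus the smooth symbol of $P_\mu Q_j$ is of size $\cO(|\Theta|)$ on arguments in $\cV$. As $\widehat p_0$ takes values in $\cV$, \eqref{tame} gives $P_\mu Q_j(V(0))=\cO(\eps)$.
\end{proof}

\subsection{Transversal interactions}

Integrating a resonant term over $\cI$ normally costs a factor $1/\eps$. We show that this factor is absent for transversal interactions if $\cB=M$. In this subsection $z$, $z_i$ and $f$ belong to $C(\cI,\cB)$ and have spectrum in $\{|\eps k|\le\delta\}$. Hence only those $\nu\in\Z^d$ with $|\eps\nu|\le2\delta$ matter. For $\cB=M$ we put $c_{\mu\nu}=\nabla\lambda_\mu(\eps\nu)$ and
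\[
\|z\|_{X_\mu}=\sum_\nu\Big\|\sup_{t\in\cI}|\Box_\nu z(t,\cdot+tc_{\mu\nu})|\Big\|_{L^2},\qquad
\|f\|_{Y_\mu}=\sum_\nu\Big\|\int_\cI|\Box_\nu f(t,\cdot+tc_{\mu\nu})|\dd t\Big\|_{L^2}.
\]
For $\cB=W$ we simply let $X_\mu=L^\infty(\cI,W)$ and $Y_\mu=L^1(\cI,W)$. In both cases
\begin{equation}\label{XY}
\sup_{t\in\cI}\|z(t)\|_\cB\le\|z\|_{X_\mu},\qquad\|f\|_{Y_\mu}\le\int_\cI\|f(t)\|_\cB\dd t .
\end{equation}

\begin{Lemma}\label{Lem.lin}
If $\pt z+\frac\ii\eps\lambda_\mu(\eps D)z=f$, then $\|z\|_{X_\mu}\le C\big(\|z(0)\|_\cB+\|f\|_{Y_\mu}\big)$.
\end{Lemma}

\begin{proof}
For $\cB=W$ this is Duhamel's formula. Let $\cB=M$, fix $\nu$, and write $c=c_{\mu\nu}$. On the spectrum of $\Box_\nu z$, Taylor expansion at $\eps\nu$ gives $\eps^{-1}\lambda_\mu(\eps k)=a+c\cdot k+e(k)$ with a real constant $a$ and $|e(k)|\le C\eps$. The function $y(t,x)=\ee^{\ii at}\Box_\nu z(t,x+tc)$ satisfies
$\pt y=\ee^{\ii at}\Box_\nu f(t,x+tc)-\ii e(D)y$. We integrate for fixed $x$ and take the $L^2$ norm:
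\[
\Big\|\sup_{s\le t}|y(s)|\Big\|_{L^2}\le\|y(0)\|_{L^2}+\Big\|\int_\cI|\Box_\nu f(s,\cdot+sc)|\dd s\Big\|_{L^2}+C\eps\int_0^t\|y(s)\|_{L^2}\dd s .
\]
Gronwall's lemma and summation over $\nu$ finish the proof.
\end{proof}

\begin{Lemma}\label{Lem.trans}
Let $\cB=M$, let $\bmu$ be transversal, and let $Q\in\cQ_r$. Then
\[
\|Q^\bmu(z_1,\dots,z_r)\|_{Y_{\mu_0}}\le C\prod_{i=1}^r\|z_i\|_{X_{\mu_i}} .
\]
\end{Lemma}

\begin{proof}
Fix $\nu_0,\dots,\nu_r$, put $c_i=c_{\mu_i\nu_i}$, and define
\[
F=Q^\bmu(\Box_{\nu_1}z_1,\dots,\Box_{\nu_r}z_r),\qquad g_i(x)=\sup_{t\in\cI}|\Box_{\nu_i}z_i(t,x+tc_i)|\quad(1\le i\le r).
\]
For given $\nu_1,\dots,\nu_r$, the number of $\nu_0$ with $\Box_{\nu_0}F\ne0$ is bounded. It thus suffices to show
\begin{equation}\label{cube}
\Big\|\int_\cI|\Box_{\nu_0}F(t,\cdot+tc_0)|\dd t\Big\|_{L^2}\le C\prod_{i=1}^r\|g_i\|_{L^2}.
\end{equation}
We may drop $\Box_{\nu_0}$ here, because it is the convolution with a kernel whose $L^1$ norm is independent of $\nu_0$.

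Split $F=F'+F''$, where $F'$ is obtained by freezing the symbol at $(\eps\nu_1,\dots,\eps\nu_r)$. The symbol is Lipschitz continuous, and each argument has its spectrum in a ball of fixed radius around $\nu_i$. Young's inequality therefore gives $\|F''(t)\|_{L^2}\le C\eps\prod_i\|g_i\|_{L^2}$, which is sufficient. The function $F'$ is a pointwise multilinear expression, so $|F'(t,x)|\le C\prod_{i\geq1}g_i(x-tc_i)$. By duality, \eqref{cube} follows from
\begin{equation}\label{dual}
\int_\R\int_{\R^d}\prod_{i=0}^rg_i(x-tc_i)\dd x\dd t\le C\prod_{i=0}^r\|g_i\|_{L^2}\qquad\text{for all }0\le g_0\in L^2 .
\end{equation}

Let $i\geq1$. If $\widetilde\varphi\in C_c^\infty$ equals one on the support of $\varphi$, then $\Box_\nu=\widetilde\varphi(D-\nu)\Box_\nu$. This implies $g_i\le C\phi*g_i$ with $\phi(x)=(1+|x|)^{-d-1}$, and hence $g_i^2\le C\phi*g_i^2$. The function $\phi$ is bounded, and so are its integrals over all straight lines. Consequently
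\[
\|g_i\|_{L^\infty}\le C\|g_i\|_{L^2},\qquad\sup_x\int_\R g_i(x+tv)^2\dd t\le\frac C{|v|}\|g_i\|_{L^2}^2\quad(v\ne0).
\]
If $0\le a<b$ and $c_{\mu_a}\ne c_{\mu_b}$, then $|c_a-c_b|$ is bounded below by \eqref{delta}, and
\[
\iint g_a(x-tc_a)^2g_b(x-tc_b)^2\dd x\dd t
=\int g_a(x)^2\int g_b\big(x+t(c_a-c_b)\big)^2\dd t\dd x\le C\|g_a\|_{L^2}^2\|g_b\|_{L^2}^2 .
\]
By transversality there are two disjoint pairs of this kind. We apply the Cauchy--Schwarz inequality to them and bound the other factors in $L^\infty$. For this, the index $0$ has to belong to one of the pairs. If it does not, we replace a suitable member of one pair by $0$, which is possible because $c_{\mu_0}$ differs from at least one of the two velocities of that pair. This proves \eqref{dual}.
\end{proof}

\subsection{Bounds on the modes}

A \emph{weight} assigns to each mode $\mu$ an integer $\alpha(\mu)\geq0$, which vanishes exactly for the principal modes. It is a guess that $z_\mu=\cO(\eps^{\alpha(\mu)})$. According to this guess, a resonant term in \eqref{nf} contributes $\eps^{r-3+\sum_i\alpha(\mu_i)}$ after integration over $\cI$. We therefore define the \emph{deficit} of a resonance by
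\[
\Delta(\bmu)=\min\{\rho,\alpha(\mu_0)\}-(r-3)-\sum_{i=1}^r\alpha(\mu_i).
\]

\begin{Definition}\label{Def.adm}
A weight is $\rho$-admissible for $\cB$ if the following holds.
\begin{enumerate}[label=(W\arabic*)]
\item If $\mu$ has index $j$, then $\alpha(\mu)\le|j|$ if $\mu$ is weak, and $\alpha(\mu)\le|j|-1$ otherwise.
\item Every resonance has $\Delta(\bmu)\le0$, except that for $\cB=M$ transversal resonances may have $\Delta(\bmu)=1$.
\end{enumerate}
\end{Definition}

If (W1) holds, then (W2) has to be checked only for $|j_0|\geq3$. Indeed, for $|j_0|=1$ a positive deficit requires three principal inputs and a non-principal output, and such an interaction is not a resonance.

\begin{Proposition}\label{Prop.modes}
If $\alpha$ is $\rho$-admissible for $\cB$, then $\|z_\mu\|_{X_\mu}\le C\eps^{\min\{\rho,\alpha(\mu)\}}$ for every mode $\mu$.
\end{Proposition}

\begin{proof}
We prove by induction on $s=0,\dots,\rho$ that $\|z_\mu\|_{X_\mu}\le C\eps^{\min\{s,\alpha(\mu)\}}$ for all $\mu$. Since $Z=\cO(1)$, the right-hand side of \eqref{nf} is $\cO(\eps)$. The case $s=0$ thus follows from \eqref{XY} and Lemma~\ref{Lem.lin}.

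Assume the claim for $s-1$, and put $y(t)=\sum_{\alpha(\mu)\geq s}\|z_\mu(t)\|_\cB$. Let $\alpha(\mu)\geq s$. We write the right-hand side of \eqref{nf} as $f_\mu+g_\mu$, where $g_\mu$ collects the resonances with at least one input of weight $\geq s$. Then $\|g_\mu(t)\|_\cB\le C\eps y(t)$.

For each of the other resonances, the induction hypothesis gives $\|z_{\mu_i}\|_{X_{\mu_i}}\le C\eps^{\alpha(\mu_i)}$ for all inputs, so that
\[
\eps^{r-2}\prod_{i=1}^r\|z_{\mu_i}\|_{X_{\mu_i}}\le C\eps^{s+1-\Delta(\bmu)}.
\]
We use \eqref{XY} if $\Delta(\bmu)\le0$ and Lemma~\ref{Lem.trans} if $\Delta(\bmu)=1$. Including the remainder in \eqref{nf}, we obtain $\|f_\mu\|_{Y_\mu}\le C\eps^s$. Moreover, $\|z_\mu(0)\|_\cB\le C\eps^s$ by (W1) and Lemma~\ref{Lem.nf}.

Lemma~\ref{Lem.lin} bounds the contributions of $z_\mu(0)$ and $f_\mu$ to $z_\mu$, and Duhamel's formula bounds that of $g_\mu$. This gives
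\[
y(t)\le C\eps^s+C\eps\int_0^ty(t')\dd t' ,
\]
and hence $y\le C\eps^s$ on $\cI$. Now $\|g_\mu\|_{Y_\mu}\le C\eps^s$ as well, and Lemma~\ref{Lem.lin} completes the induction.
\end{proof}

The inequality for $y$ is linear at every stage. This is why the time interval need not be shortened.

\section{Convergence analysis for general systems}\label{Sec.general}

\subsection{Error bounds for every odd $m$}

\begin{Proposition}\label{Prop.error}
Let $\frac12\le\vartheta\le1$, $\rho=\rho_\vartheta(m)$ and $p_0,p_1\in\cB^\rho$. Suppose that some weight $\alpha$ is $\rho$-admissible for $\cB$ and satisfies
\begin{equation}\label{growth}
\alpha(\mu)\geq\min\{|j|-1,\vartheta|j|\}\qquad\text{for all }\mu=(j,\ell).
\end{equation}
Then the solution $u$ of \eqref{PDE} exists on $\cI$, and
\begin{equation}\label{bound}
\sup_{t\in[0,\tend/\eps]}\|u(t)-\ut(t)\|_W\le C\eps^\rho .
\end{equation}
In particular, \eqref{main} holds.
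\end{Proposition}

\begin{proof}
The function $\Gamma(x)=\min\{x,\vartheta x+1\}$ is increasing and subadditive on $[0,\infty)$, and $\alpha(\mu)+1\geq\Gamma(|j|)$. If $r\geq1$ and $|j_1+\dots+j_r|\geq m+2$, it follows that
\begin{equation}\label{order}
r-1+\sum_{i=1}^r\alpha(\mu_i)\geq\lceil\Gamma(m+2)-1\rceil=\rho .
\end{equation}
We insert $Z=\sum_\mu z_\mu$ into \eqref{inverse}. Proposition~\ref{Prop.modes} and \eqref{order} show that $\|u_j\|_W\le C\eps^\rho$ for $|j|>m$, and Lemma~\ref{Lem.stab} applies.
\end{proof}

We call a resonance \emph{ascending} if all its indices are positive and $j_0\le m+2$. It has \emph{type} $(r,q)$ if exactly $q$ of its $r$ inputs are principal. Each of the following three conditions concerns only finitely many numbers.

\begin{Assumption}[Non-resonance conditions]\label{Ass.res}\leavevmode
\begin{enumerate}[label=(\Alph*)]
\item There is no ascending resonance of type $(3,2)$, $(3,3)$ or $(5,5)$.
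\item Condition (A) and Assumption~\ref{Ass.smooth} hold, there is no ascending resonance of type $(7,7)$, and all ascending resonances of type $(3,1)$ or $(5,4)$ are transversal.
\item Every ascending resonance has at least two non-principal inputs with index $1$.
\end{enumerate}
\end{Assumption}

Condition (A) says that $\cL_j(0)$ and $\cL_{j+2}(0)$ have no common eigenvalue for $j=1,3,\dots,m$, and that $\cL_5(0)$ is invertible if $m\geq3$. For $m=1$ and $m=3$ these are precisely the non-resonance conditions of \cite[Assumptions 4.1 and 5.6]{BJ}. We can now state the first main result.

\begin{Theorem}[Error bounds for general systems]\label{Thm.general}
Let $m$ be odd. Under Assumptions~\ref{Ass.pol} and \ref{Ass.exist}, the solution of \eqref{PDE} exists on $[0,\tend/\eps]$ for small $\eps$ and satisfies \eqref{bound} in each of the following cases.
\begin{enumerate}[label=(\alph*)]
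\item Condition (A) holds, $\rho=(m+3)/2$, and $p_0,p_1\in W^\rho$.
\item Condition (B) holds, $\rho=\lceil2(m+2)/3\rceil$, and $p_0,p_1\in M^\rho$. This includes $p_0,p_1\in H^s$ with $s>\rho+d/2$.
\item Condition (C) holds, $\rho=m+1$, and $p_0,p_1\in W^\rho$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We have $\rho=\rho_\vartheta(m)$ with $\vartheta=\frac12,\frac23,1$, respectively. We give a non-principal mode with index $j$ the weight $\lceil\vartheta|j|\rceil$ in cases (a) and (b), and $\max\{1,|j|-1\}$ in case (c). Then (W1) and \eqref{growth} hold, and it remains to check (W2). Let $\bmu$ be a resonance with $\Delta(\bmu)>0$, and put $\Sigma=\sum_{i\geq1}\alpha(\mu_i)$. By symmetry and the remark after Definition~\ref{Def.adm}, we may assume $j_0\geq3$.

\textbf{Step 1: case (c).} Let $b$ be the number of non-principal inputs with index $\pm1$. Then
\[
|J|_1-3+b=r-3+\Sigma<\min\{j_0-1,m+1\}.
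\]
Since $|J|_1-j_0$ is even and nonnegative, this forces $|J|_1=j_0\le m+2$ and $b\le1$. Such a resonance is excluded by (C).

\textbf{Step 2: in cases (a) and (b), all indices are positive.} Let $q$ be the number of principal inputs with index $+1$, and suppose that some input has a negative index. If $q=r-1$, then $j_0\le r-2$, and so $\alpha(\mu_0)\le j_0-1\le r-3$. If $q\le r-2$, then $j_0$ is at most $r-3$ plus the sum of the positive indices of non-principal inputs. Subadditivity of $x\mapsto\lceil\vartheta x\rceil$ gives $\alpha(\mu_0)\le r-3+\Sigma$. Both conclusions contradict $\Delta(\bmu)>0$.

\textbf{Step 3: the remaining types.} Subadditivity gives $\alpha(\mu_0)\le\lceil\vartheta q\rceil+\Sigma$, so $\lceil\vartheta q\rceil>r-3$. Hence $(r,q)$ is one of $(3,1)$, $(3,2)$, $(3,3)$, $(5,5)$, or, in case (b) only, $(5,4)$ or $(7,7)$.

If $q=r$, then $j_0-3=r-3<\rho\le m+1$. If $(r,q)=(3,2)$, then $\lceil\vartheta(j_0-2)\rceil=\Sigma<\lceil\vartheta(m+2)\rceil$. In both situations $j_0\le m+2$, and the resonance is excluded by hypothesis. In case (a), the type $(3,1)$ has $\alpha(\mu_0)=(j_0+1)/2=\Sigma$, so its deficit is not positive. This proves (a).

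In case (b), the types $(3,1)$ and $(5,4)$ are left. For them $\alpha(\mu_0)\le r-2+\Sigma\le\rho$, where the second inequality follows from $\Delta(\bmu)>0$. Hence $\Delta(\bmu)=1$ and $j_0\le m+2$, and the resonance is transversal by (B).
\end{proof}

\subsection{The Klein--Gordon system}

Let $n=d+1$, $\gamma\in\R^d\setminus\{0\}$, and
\begin{equation}\label{KG}
A(\partial)=\begin{pmatrix}0&\nabla^\top\\ \nabla&0\end{pmatrix},\qquad
E=\begin{pmatrix}0&-\gamma^\top\\ \gamma&0\end{pmatrix}.
\end{equation}
The frequencies with index $j$ are $\pm\Omega_j$, where $\Omega_j=(j^2|\kappa|^2+|\gamma|^2)^{1/2}$, and also $0$ if $d\geq2$. We take $\omega=\Omega_1$. The following elementary fact excludes accidental resonances.

\begin{Lemma}\label{Lem.roots}
Let $S_1,\dots,S_N$ be quadratic polynomials which are positive on $\R$, no two of which have a common root. A nontrivial linear combination of $1,\sqrt{S_1},\dots,\sqrt{S_N}$ has only finitely many real zeros.
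\end{Lemma}

\begin{proof}
Analytic continuation around a root of $S_i$ changes the sign of $\sqrt{S_i}$ and of no other term. So no nontrivial combination vanishes identically. The product of the combinations obtained from all choices of signs of the square roots is therefore a nonzero polynomial.
\end{proof}

\begin{Corollary}\label{Cor.KG}
Consider \eqref{KG} with an arbitrary trilinear $T$.
\begin{enumerate}[label=(\roman*)]
\item Conditions (A) and (B) are equivalent. For $d=1$ they always hold. For $d\geq2$ they hold if and only if $(j^2-4)|\kappa|^2\ne3|\gamma|^2$ for $j=3,5,\dots,m+2$. In particular, under these conditions $\err_3(\eps)\le C\eps^4$ for $p_0,p_1\in H^s$ with $s>4+d/2$.
\item Let $d=1$. For every odd $m$ and all but finitely many $\kappa$, we have $\err_m(\eps)\le C\eps^{m+1}$ for $p_0,p_1\in W^{m+1}$. For $m=3$ it suffices that $2\kappa^2\ne\gamma^2$.
\end{enumerate}
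\end{Corollary}

\begin{proof}
(i) Since $\Omega_r<r\omega$ for $r\geq3$, the types $(r,r)$ do not occur. In type $(3,2)$, two frequencies with indices $j+2$ and $j$ differ by $2\omega$. Because $0<\Omega_{j+2}-\Omega_j<2\omega<\Omega_{j+2}+\Omega_j$, this happens exactly if one of them is $0$ and $2\omega\in\{\Omega_j,\Omega_{j+2}\}$. This gives the criterion for (A).

The group velocities are $\pm j\kappa/\Omega_j$ and $0$. Distinct modes with positive indices thus have distinct velocities, unless both have frequency $0$. It follows that type $(5,4)$ is transversal. Type $(3,1)$ could fail to be transversal only if the output and both non-principal inputs had frequency $0$. This is not a resonance, since $\omega\ne0$.

(ii) In an ascending resonance, $\Omega_{j_0}$ occurs exactly once. By Lemma~\ref{Lem.roots}, ascending resonances exist only for finitely many $\kappa$. For $m=3$, in view of (i), a violation of (C) requires input frequencies $\omega,-\omega,\pm\Omega_3$ or $\omega,\omega,\omega,\omega,-\omega$, and output frequency $\pm\Omega_5$. The first case is impossible. The second means $\Omega_5=3\omega$, that is, $2\kappa^2=\gamma^2$.
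\end{proof}

Both parts apply to the experiment in \cite[Section 5.3]{BJ}, where $d=1$, $\kappa=1.2$, $\gamma=0.7$ and the envelope is a Gaussian. They prove the order four conjectured there.

\subsection{Optimality}

We first show that the order $m+1$ cannot be exceeded unless the nonlinearity is degenerate. Define $y_j(\tau,x)$ for $j=1,3,\dots,m+2$ by $y_1=p_0$ and
\begin{equation}\label{layer}
\partial_\tau y_j+\ii\cL_j(0)y_j=\sum_{\#J=j,\ j_1,j_2,j_3>0}T(y_{j_1},y_{j_2},y_{j_3}),\qquad y_j(0)=0\qquad(j\geq3).
\end{equation}

\begin{Proposition}\label{Prop.lower}
Let $p_0,p_1$ be Schwartz functions. If $y_{m+2}\not\equiv0$, then $\err_m(\eps)\geq c\eps^{m+1}$ for some $c>0$ and all small $\eps$. This is the case for every $m$ and every $p_0\not\equiv0$ for the system \eqref{KG} with its usual nonlinearity $T(f_1,f_2,f_3)=(f_1^\top f_2)Ef_3$.
\end{Proposition}

\begin{proof}
The functions $y_j^\eps(\tau)=\eps^{1-|j|}u_j(\eps\tau)$, $j\in\cJ^{(3m)}$, solve
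\[
\partial_\tau y_j^\eps+\ii\cL_j(\eps D)y_j^\eps=\sum_{J\in(\cJ^{(m)})^3,\ \#J=j}\eps^{|J|_1-|j|}\,T(y^\eps_{j_1},y^\eps_{j_2},y^\eps_{j_3}).
\]
For $\eps=0$ this system is triangular. It has a global solution with values in the Schwartz space, which agrees with $y_j$ for $1\le j\le m+2$. On bounded $\tau$-intervals, this solution satisfies the equations and initial conditions for $\eps>0$ up to $\cO(\eps)$ in $W$. By Gronwall's lemma it differs from $(y_j^\eps)$ by $\cO(\eps)$. Now \eqref{reverse}, with $\rho=m+1$ and $t=\eps\tau$, proves the first assertion.

By induction, $y_{2N+1}=\tau^N\eta_N+\cO(\tau^{N+1})$, where $\sum_N\eta_N\tau^N$ is the solution of $\eta'=T(\eta,\eta,\eta)$ with $\eta(0)=p_0(x)$. For the Klein--Gordon nonlinearity $\eta^\top\eta$ is conserved, so $\eta_N=(p_0^\top p_0)^NE^Np_0/N!$. Here $p_0(x)$ is a multiple of $\psi=(\omega,\kappa-\ii\gamma)$, and $\psi^\top\psi=2|\kappa|^2-2\ii\kappa\cdot\gamma\ne0$. Since $E\psi\ne0$ and $E$ is normal, $E^N\psi\ne0$ as well.
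\end{proof}

For parts (a) and (b) of Theorem~\ref{Thm.general}, we consider $d=1$, $u=(y,\widetilde y,w)$, $\kappa=1$, $\omega=\sqrt2$, and
\begin{equation}\label{toy}
\pt y+\partial_x\widetilde y-\frac1\eps\widetilde y=0,\qquad
\pt\widetilde y+\partial_xy+\frac1\eps y=0,\qquad
\pt w=\eps F(y,w).
\end{equation}
The frequencies and group velocities are those of \eqref{KG} with $d\geq2$ and $|\kappa|=|\gamma|=1$. By the proof of Corollary~\ref{Cor.KG}, (A) and (B) hold for every $m$. The spectral assumptions of \cite{BJ} hold, too.

\begin{Proposition}\label{Prop.sharp}
Let $m$ be odd and let $\tend>0$ be small enough.
\begin{enumerate}[label=(\alph*)]
\item For $F=y^2w$ there are Schwartz functions $p_0,p_1$, depending on $\eps$ but bounded in every $W^\sigma$, such that $\err_m(\eps)\geq c\eps^{(m+3)/2}$ for all small $\eps$.
\item For $F=y^3+w^3$ there are fixed Schwartz functions $p_0,p_1$ such that $\err_m(\eps)\geq c\eps^{\lceil2(m+2)/3\rceil}$ for all small $\eps$.
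\end{enumerate}
\end{Proposition}

\begin{proof}
For small $\tend$, the contraction principle and \eqref{tame} give a solution $(u_j^\infty)$ of \eqref{sys} with $m=\infty$, which is uniformly bounded in $\ell^1(W^\sigma)$ for each $\sigma$. Inserted into \eqref{ansatz}, it yields the exact solution $u$. Let $\mathsf y(t,\phi)$ and $\mathsf w(t,\phi)$ be the first and third component of $\sum_j\ee^{\ii j(\phi-\omega t/\eps)}u_j^\infty(t,0)$. Then
\[
\pt\mathsf w=\eps F(\mathsf y,\mathsf w),\qquad\mathsf y=a(t)\ee^{\ii\phi}+c.c.,
\]
where $a(t)$ is the first component of $\exp(-\frac{\ii t}\eps\cL(0,\kappa+\eps D))p$ at $x=0$. By \eqref{extract} for $f=u-\ut$, it suffices to bound the Fourier coefficient $\mathsf w_{m+2}(t)$ from below at one time $t\in\cI$. Fix $g$ with $\widehat g\in C_c^\infty$ and $g(0)=1$. Let $\psi_\pm$ be the eigenvectors of $\cL(0,\kappa)$ for $\pm\omega$ with first component $1$, and let $e_3=(0,0,1)$.

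(a) Take $p=g(\eta x)(\psi_++\eps\psi_-+\eps e_3)$ with $0<\eta\le1$. Choose $t\in(\pi\eps/\omega)\Z$ such that $\tau=\eps t\in[\tend/2,\tend]$. For fixed $\eps$ and $\eta\to0$, we have $a(s)\to\ee^{-\ii\omega s/\eps}+\eps\ee^{\ii\omega s/\eps}$ uniformly on $\cI$. Hence
\[
\mathsf w(t,\phi)\to2\eps\cos\phi\ \exp\big(\tau(2+2\eps^2+4\eps\cos2\phi)\big).
\]
All terms of the exponential series have nonnegative Fourier coefficients. The coefficient with index $2N+1=m+2$ of the limit is therefore at least $\eps(2\tau\eps)^N/N!$. It remains to choose $\eta=\eta(\eps)$ small enough.

(b) Take $p=g(x)(-\ii\psi_++\eps e_3)$. Then $a(0)=-\ii$ and
\[
a(t)=\sum_\pm\int\exp\Big(\mp\frac{\ii t}\eps\sqrt{1+(1+\eps k)^2}\Big)h^\eps_\pm(k)\dd k,
\]
where $h_+^\eps$ and $h_-^\eps/\eps$ are bounded in $C^1$ and have a fixed compact support. Integration by parts in $k$ shows that $a(\tau/\eps)\to0$ for every $\tau>0$. A sum of three numbers $\pm\omega$ is never zero, so integrating the exponentials in time gives
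\[
\eps\int_0^t|a|^2a\dd s=\cO(\eps^2),\qquad
\eps\int_0^ta^3\dd s=\frac{\eps^2}{3\ii\omega}\big(\ii-a(t)^3\big)+\cO(\eps^3).
\]
We use the Banach algebra norm $\|f\|_\eps=\sum_j\eps^{-\lceil2|j|/3\rceil}|f_j|$ for $f=\sum_jf_j\ee^{\ii j\phi}$. In the variable $\tau=\eps t$ we have shown that
\[
\mathsf w(\tau)=\mathsf w_*+e(\tau)+\int_0^\tau\mathsf w^3\dd\tau',\qquad
\mathsf w_*=2\eps\cos\phi+\frac{2\eps^2}{3\omega}\cos3\phi,
\]
where $\|e(\tau)\|_\eps$ is uniformly bounded and tends to zero for each $\tau>0$. For small $\tend$, $\|\mathsf w\|_\eps$ is thus uniformly bounded. Gronwall's lemma and dominated convergence give
\[
\big\|\mathsf w(\tau)-\mathsf w_*(1-2\tau\mathsf w_*^2)^{-1/2}\big\|_\eps\to0\qquad\text{for }\tau=\tend .
\]
The second function is a series in the odd powers of $\mathsf w_*$ with positive coefficients. Write $m+2=3N+l$ with $l\in\{0,1,2\}$. Then $N+l$ is odd, and $\mathsf w_*^{N+l}$ contributes at least $c\eps^{2N+l}$ to the Fourier coefficient with index $m+2$. All other contributions are nonnegative, and $2N+l=\lceil2(m+2)/3\rceil$.
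\end{proof}

\section{Convergence analysis for the Maxwell--Lorentz system}\label{Sec.ML}

For $d=3$ and $u=(\bB,\bE,\bQ,\bP)\in\R^{12}$, the Maxwell--Lorentz system reads
\begin{equation}\label{ML}
\begin{aligned}
\pt\bB+\operatorname{curl}\bE&=0,&\qquad\pt\bE-\operatorname{curl}\bB+\tfrac1\eps\bQ&=0,\\
\pt\bQ-\tfrac1\eps(\bE-\bP)&=\eps|\bP|^2\bP,&\pt\bP-\tfrac1\eps\bQ&=0 .
\end{aligned}
\end{equation}
It has the form \eqref{PDE.a} with $T(u,u',u'')=(0,0,(\bP^\top\bP')\bP'',0)$. For $\beta\ne0$, the matrix $A(\beta)-\ii E$ has seven distinct eigenvalues \cite[Example 3]{CL}. These are $0$, $\pm\sqrt2$, $\pm\Omega_+(|\beta|)$ and $\pm\Omega_-(|\beta|)$, where
\[
\Omega_\pm(b)=\tfrac12\Big(\sqrt{1+(b+1)^2}\pm\sqrt{1+(b-1)^2}\Big).
\]
Hence Assumption~\ref{Ass.smooth} holds. For $b>0$ we have $\Omega_\pm'(b)>0$, and $\Omega_+'(b)=\Omega_-'(b)$ only at $b=1$.

We call the modes with frequency $0$ or $\pm\sqrt2$ \emph{flat}. They have $c_\mu=0$, and all four fields of their eigenvectors are parallel to $\kappa$. With $e_\parallel=\kappa/|\kappa|$, the eigenspace for $\sqrt2$ is spanned, for every index, by
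\[
\psi_\parallel=(0,-e_\parallel,-\ii\sqrt2\,e_\parallel,e_\parallel).
\]
The other modes are called \emph{dispersive}. They have $c_\mu\ne0$, and their eigenvectors are
\begin{equation}\label{eigvec}
\psi_\mu(e)=\big(\omega_\mu^{-1}(1-\omega_\mu^2)\,j\kappa\times e,\ (1-\omega_\mu^2)e,\ -\ii\omega_\mu e,\ e\big),\qquad e\perp\kappa .
\end{equation}
We assume that the principal modes are dispersive, so that the carrier wave propagates. The vectors whose four fields are orthogonal to $\kappa$ then form a subspace with all the properties required of $\cV$. Therefore \emph{all flat modes are weak}.

Let $\mathcal K_m$ consist of $1/3$ and the positive zeros of all nontrivial integer combinations of $\sqrt2$ and the functions $b\mapsto\Omega_\pm(jb)$, $j=1,3,\dots,3m$, whose coefficients have absolute sum at most $m+3$. This set is finite by Lemma~\ref{Lem.roots}. For $|\kappa|\notin\mathcal K_m$, every resonance with $r\le m+2$ has the following property.
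\begin{enumerate}[label=(P)]
\item Its dispersive modes can be grouped into pairs with equal $|j|$. Each pair consists of two inputs with opposite frequencies, or of the output and an input with the same frequency.
\end{enumerate}

\subsection{The exact order of convergence}

For the lower bound we fix a real unit vector $e_\perp\perp\kappa$, let $\mu_*$ be the principal mode with index $1$, and use the data
\begin{equation}\label{MLdata}
p_0(x)=\ee^{-|x|^2}\psi_{\mu_*}(e_\perp),\qquad p_1(x)=\ee^{-|x|^2}\psi_\parallel .
\end{equation}

\begin{Theorem}[Maxwell--Lorentz system]\label{Thm.ML}
Let $m$ be odd, $|\kappa|\notin\mathcal K_m$, $\omega\notin\{0,\pm\sqrt2\}$, and
\[
\rho=\min\big\{m+1,\ \lceil5(m+2)/6\rceil\big\}.
\]
Under Assumptions~\ref{Ass.pol} and \ref{Ass.exist}, the bound \eqref{bound} holds for \eqref{ML} whenever $p_0,p_1\in M^\rho$, in particular for $p_0,p_1\in H^s$ with $s>\rho+3/2$. For the data \eqref{MLdata} there are constants $c,C>0$ such that
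\[
c\eps^\rho\le\err_m(\eps)\le C\eps^\rho\qquad\text{for all small }\eps .
\]
\end{Theorem}

\begin{proof}
\textbf{Step 1: the upper bound.} For a mode with index $j$ we put
\[
\alpha(\mu)=\begin{cases}
0&\text{if $\mu$ is principal},\\
\max\{1,|j|-1\}&\text{if $\mu$ is dispersive and not principal},\\
\lceil5|j|/6\rceil&\text{if $\mu$ is flat}.
\end{cases}
\]
This weight satisfies (W1), and \eqref{growth} with $\vartheta=5/6$. Consider a resonance with $|j_0|\geq3$ and $r\le m+2$. If the output is dispersive, then by (P) some input has the same weight, and the deficit is not positive.

Suppose that the output is flat. The indices of a pair of dispersive inputs either add up to zero or are both equal to some $j$. In the second case at most one of the two modes is principal. Their weights add up to at least $1$ if $|j|=1$, and to $2|j|-2$ if $|j|\geq3$. So they add up to at least $\lceil\frac56\cdot2|j|\rceil-1$. If there are $h$ pairs of this second kind, subadditivity gives
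\[
\alpha(\mu_0)\le h+\sum_{i=1}^r\alpha(\mu_i),\qquad\text{and so}\qquad\Delta(\bmu)\le h-(r-3)\le\frac{r-1}2-(r-3).
\]
A positive deficit thus equals $1$, and it requires that
\begin{equation}\label{critical}
\begin{gathered}
\text{$r=3$, one input is flat and has the frequency of the output, and the other}\\
\text{two inputs are dispersive with equal indices and opposite frequencies.}
\end{gathered}
\end{equation}
The group velocities are then $0,0,v,-v$ with $v\ne0$, so the resonance is transversal. We have shown that $\alpha$ is $\rho'$-admissible for $M$ whenever $2\le\rho'\le m+1$. Proposition~\ref{Prop.error} yields the upper bound.

\textbf{Step 2: the lower bound for $m\le9$.} From now on the data are \eqref{MLdata}. For $m\le9$ we have $\rho=m+1$. In \eqref{layer}, the nonlinearity drives only the $\bQ$-component, which in turn drives the $\bP$-component. By induction, the $\bP$-component of $y_{2N+1}(\tau,0)$ is $b_N\tau^{2N}e_\perp+\cO(\tau^{2N+1})$, where
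\[
b_0=1,\qquad2N(2N-1)\,b_N=\sum_{N_1+N_2+N_3=N-1}b_{N_1}b_{N_2}b_{N_3}.
\]
All $b_N$ are positive, so Proposition~\ref{Prop.lower} applies.

\textbf{Step 3: scaled amplitudes.} Let $m\geq11$, and write
\[
m+2=6N+l,\qquad N\geq2,\quad l\in\{1,3,5\},\qquad\text{so that}\qquad\rho=5N+l\le m .
\]
By \eqref{reverse}, it suffices to prove
\begin{equation}\label{goal}
\sup_{t\in[0,1]}|u_{m+2}(t,0)|\geq c\eps^\rho .
\end{equation}
We apply Section~\ref{Sec.small} with $\rho+1$ in place of $\rho$, which Step~1 allows. For $t\in[0,1]$ and modes with $\alpha(\mu)\le\rho$ we put
\[
\zeta_\mu(t)=\eps^{-\alpha(\mu)}\ee^{\ii\lambda_\mu(0)t/\eps}z_\mu(t).
\]
These functions are bounded in $W$ by Proposition~\ref{Prop.modes}. Since $Z$ is bounded in $W^{4\rho}$, interpolation gives $\|\zeta_\mu\|_{W^2}\le C\eps^{-1/2}$. When a smooth symbol acts on these functions, we may therefore replace it by its value at $\Theta=0$, with an error $\cO(\eps^{1/2})$ in $W$. In \eqref{nf} we also expand $\lambda_\mu$ to first order, and we note that resonances with $\Delta(\bmu)\le0$ contribute $\cO(\eps^{\alpha(\mu)+1})$. The result is
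\begin{equation}\label{zeta}
\pt\zeta_\mu+c_\mu\cdot\nabla\zeta_\mu=\sum P_\mu(0)T(\zeta_{\mu_1},\zeta_{\mu_2},\zeta_{\mu_3})+\cO(\eps^{1/2})
\end{equation}
in $W$. The sum runs over the resonances with output $\mu$, deficit $1$, and input indices in $\cJ^{(m)}$. In particular $\pt\zeta_\mu=\cO(\eps^{-1/2})$.

For dispersive $\mu$ the sum is empty, so $\zeta_\mu(t,0)=\zeta_\mu(0,-tc_\mu)+o(1)$. If $\mu$ is dispersive with index $3$, then $\lambda_\mu(0)\ne0$ by (P), and \eqref{cubic} gives
\[
\zeta_\mu(0,x)=\ii\lambda_\mu(0)^{-1}\ee^{-3|x|^2}P_\mu(0)(0,0,e_\perp,0)+o(1).
\]
The map $e\mapsto\psi_\mu(e)$ in \eqref{eigvec} is a multiple of an isometry. It follows that $P_\mu(0)(0,0,e_\perp,0)$ is a nonzero multiple of $\psi_\mu(e_\perp)$. For $\mu=\mu_*$ and for the four dispersive modes with index $3$, we conclude that
\begin{equation}\label{free}
\zeta_\mu(t,0)=a_\mu\,\ee^{-j|c_\mu|^2t^2}\psi_\mu(e_\perp)+o(1)\qquad\text{with a constant }a_\mu\ne0 .
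\end{equation}

\textbf{Step 4: a cascade of flat modes.} For $0\le i\le N$, let $\pi_i$ be the mode with index $6i+1$ and frequency $\sqrt2$. Its weight is $5i+1$. As the gradient of $p_0$ vanishes at $x=0$, we have $\zeta_{\pi_0}(0,0)=\psi_\parallel+o(1)$. The sum in \eqref{zeta} is empty for $\pi_0$, so $\zeta_{\pi_0}(t,0)=\psi_\parallel+o(1)$.

For $i\geq1$, Lemma~\ref{Lem.nf} gives $\zeta_{\pi_i}(0)=\cO(\eps^i)$. A resonance with output $\pi_i$ and deficit $1$ has the form \eqref{critical}, and its input weights add up to $5i$. Let $j$ be the index of its two dispersive inputs. If $j<0$, the flat input alone has weight greater than $5i$. If $j=1$, the weights add up to at least $5i+1$. If $j\geq5$, they add up to at least
\[
\tfrac56(6i+1-2j)+2j-2=5i+\tfrac j3-\tfrac76>5i .
\]
Hence $j=3$ and the flat input is $\pi_{i-1}$. Conversely, these resonances do have deficit $1$.

Since $c_{\pi_i}=0$, equation \eqref{zeta} at $x=0$ is an ordinary differential equation. We insert \eqref{free} and use that $e_\perp^\top e_\parallel=0$ and $P_{\pi_i}(0)(0,0,e_\parallel,0)=\frac{\ii\sqrt2}4\psi_\parallel$. Induction on $i$ then yields
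\begin{equation}\label{cascade}
\zeta_{\pi_i}(t,0)=\frac{\Phi(t)^i}{i!}\,\psi_\parallel+o(1),\qquad
\Phi(t)=\int_0^t\Big(a_+\ee^{-6v_+^2s^2}+a_-\ee^{-6v_-^2s^2}\Big)\dd s,
\end{equation}
with constants $a_\pm\ne0$ and $v_\pm=\Omega_\pm'(3|\kappa|)$. The numbers $v_\pm$ are positive and distinct because $|\kappa|\ne1/3$. So there is a $t_0\in(0,1)$ with $\Phi(t_0)\ne0$.

\textbf{Step 5: the leading terms of $u_{m+2}$.} By \eqref{inverse}, $u_{m+2}$ is, up to $\cO(\eps^{\rho+1})$, the sum of those terms $\eps^{r-1}\widetilde Q_r(z_{\mu_1},\dots,z_{\mu_r})$ with $\#J=m+2$ for which equality holds in \eqref{order}. We have $\alpha(\mu_i)+1\geq\frac56|j_i|+d_i$, where $d_i=1$ for flat modes, $d_i=7/6$ for non-principal dispersive modes with $|j_i|=1$, and $d_i=|j_i|/6$ for the other dispersive modes. Equality in \eqref{order} therefore implies
\[
\tfrac56\big(|J|_1-\#J\big)+\sum_id_i\le1+\tfrac l6<2 .
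\]
At least one input is flat, since otherwise the left-hand side of \eqref{order} is at least $m+1>\rho$. It follows that exactly one input is flat and all indices are positive. Moreover, the dispersive indices add up to at most $l\le5$, and the dispersive inputs with index $1$ are principal. The number of dispersive inputs is even, so they form one of the lists
\[
\emptyset,\qquad(\mu_*,\mu_*),\qquad(\mu_*,\mu_*,\mu_*,\mu_*),\qquad(\mu_*,\mu')\ \text{ with $\mu'$ of index }3 .
\]
As $|\kappa|\notin\mathcal K_m$, the number $\lambda=\sum_i\lambda_{\mu_i}(0)=\sum_i\omega_{\mu_i}-(m+2)\omega$ determines these inputs, and also the flat one, up to order. Freezing the symbols, we arrive at a finite sum
\begin{equation}\label{leading}
\eps^{-\rho}u_{m+2}(t,0)=\sum_\lambda\ee^{-\ii\lambda t/\eps}H_\lambda(t)+o(1).
\end{equation}
Each $H_\lambda$ is a fixed polynomial in the $\zeta_\mu(t,0)$. It is thus bounded, and its derivative is $\cO(\eps^{-1/2})$.

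\textbf{Step 6: conclusion.} We choose the $\lambda$ which belongs to the inputs $(\pi_N)$ if $l=1$, to $(\pi_N,\mu_*,\mu_*)$ if $l=3$, and to $(\pi_N,\mu_*,\mu')$ if $l=5$. In the first case $H_\lambda(t)=\zeta_{\pi_N}(t,0)$. In the other two cases, (P) shows that no interaction with these inputs is a resonance. Hence $\cL_{m+2}(0)-\lambda I$ is invertible, and \eqref{cubic} gives
\[
H_\lambda(t)=-\ii\big(\cL_{m+2}(0)-\lambda I\big)^{-1}\sum T(\zeta_{\mu_1},\zeta_{\mu_2},\zeta_{\mu_3})(t,0),
\]
where the sum runs over the distinct orderings of the inputs. By \eqref{free} and \eqref{cascade}, only the orderings with $\mu_3=\pi_N$ contribute in the limit, and at $t=t_0$ the sum tends to a nonzero multiple of $(0,0,e_\parallel,0)$. So in all three cases $|H_\lambda(t_0)|\geq c>0$ for small $\eps$.

Finally, we multiply \eqref{leading} by $\ee^{\ii\lambda t/\eps}$ and average over $[t_0,t_0+\eps^{3/4}]$. On this interval all coefficients vary by $\cO(\eps^{1/4})$, and the remaining exponentials have mean $\cO(\eps^{1/4})$. The average is therefore $H_\lambda(t_0)+o(1)$. This proves \eqref{goal}.
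\end{proof}

\subsection{Discussion}

Step 4 shows why the order $m+1$ is lost from $m=11$ on. The third harmonic vanishes initially, so it contains counter-propagating free waves of size $\eps^2$. Before these waves separate, they shift a longitudinal oscillation by six harmonics at the price of $\eps^5$ instead of $\eps^6$. After two such shifts, the thirteenth harmonic has size $\eps^{11}$ instead of $\eps^{12}$.

Two questions are not answered here. The exponent in Theorem~\ref{Thm.general}(b) is optimal for the class of systems satisfying (B), but a particular nonlinearity may do better, as \eqref{ML} illustrates. For the Klein--Gordon system with $d\geq2$, its usual nonlinearity and $m\geq5$, we have shown only that under (B) the order lies between $\lceil2(m+2)/3\rceil$ and $m+1$. For the Maxwell--Lorentz system, we have not determined the order at the finitely many wave numbers in $\mathcal K_m$.

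\end{document}
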